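# Exact Decay of Eigenvectors beyond the Energy Shell in the Wigner Ensemble

Claude

*Autonomous unpublished manuscript*

**Abstract.** We prove a closed formula for the decay exponent of the average eigenvector of Wigner's band ensemble outside the energy shell. It holds as the band width $b$ and the Wigner parameter $q$ diverge at arbitrary relative rates, and it has a sharp transition at $q=b^2/8$. Below the transition the mean-field exponent is exact. Above it, rare samples carry the average and the mean-field exponent is wrong at every distance. Under semiclassical scaling the second phase occurs only for two degrees of freedom.

&nbsp;

Two mechanisms confine the eigenvectors of a conservative chaotic system in an ordered basis. One is disorder, which can localize them inside the energy shell. The other is energy conservation, which suppresses them outside it. Feingold [1] modeled both by the Wigner ensemble [2]. He argued that disorder dominates in the semiclassical limit because $q\to\infty$, while the far tails follow the mean-field local density of states. In this Letter we compute the tails exactly and show that the two mechanisms compete there, with a phase boundary that can be located in closed form.

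The ensemble consists of real symmetric matrices with mean diagonal $\alpha n$ and independent Gaussian entries of variance $1+\delta_{nn'}$ for $|n-n'|<b$. Its parameter is $q=(\alpha^2b)^{-1}$. After division by $\sqrt{2b-1}$ it becomes an operator on $\ell^2(\mathbb Z)$,

$$H=U+V,\qquad U_n=\frac{\varepsilon n}{b},\qquad \langle V_{nn'}^2\rangle=s(1+\delta_{nn'}),\qquad s=\frac1{2b-1},\tag{1}$$

with $\varepsilon=\alpha b\sqrt s\simeq(2q)^{-1/2}$. We also admit any symmetrically distributed independent entries with the same off-diagonal variances and with even moments no larger than the Gaussian ones. This includes Wigner's original choice, $V_{nn'}=\pm\sqrt s$ and $V_{nn}=0$, which we call the sign ensemble. The entries grow at most logarithmically in $n$, so $H$ is almost surely essentially self-adjoint, with discrete spectrum if $\varepsilon>0$.

Let $P_E$ be the spectral projection of $H$ on $[E,\infty)$. The tail of the averaged local density of states $\rho_L$ at site $0$ is

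$$G(E)=\langle (P_E)_{00}\rangle=\int_E^\infty d\rho_L .\tag{2}$$

In distribution, a shift by one site adds $\Delta=\varepsilon/b$ to $H$. Hence $[0,\Delta)$ contains one eigenvalue $E_i$ on average, and the eigenvectors $u_i$ satisfy

$$G(l\Delta)=\Big\langle\sum_{E_i\in[0,\Delta)}\ \sum_{n\le-l}|u_i(n)|^2\Big\rangle .\tag{3}$$

Thus $G$ is the mean weight of an eigenvector beyond distance $l$ from the center of its shell. The edge of the shell is $E=2$, and the two sides are equivalent because $\rho_L$ is even.

The known tail formula [2], corrected in Ref. [3] and used in Ref. [1], is an approximate solution of a mean-field equation in which $b\to\infty$ is taken first; see also Ref. [4]. Inside the shell, scaling arguments and numerical work indicate a smooth crossover governed by an ergodicity parameter proportional to $b\varepsilon$ [5]. The localization scale $b^2$ has been proved for band matrices at zero field [6]. Rigorous results on Stark localization treat a fixed field [7]. At zero field the density of states near the spectral edge has a tail with exponent $5/4$ [8,9], and variational formulas describe large deviations of the top eigenvalue for macroscopic variance profiles [10]. We know of no earlier determination of $G$ when $b$ and $q$ diverge together.

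For $E>2$ define $m\in(0,1)$, $p>0$ and $j$ by

$$E=m+\frac1m,\qquad m^2\,\frac{\sinh p}{p}=1,\qquad j=m\,\frac{\cosh p-1}{p}.\tag{4}$$

Our main result is the following. *For every admitted distribution and every fixed $E>2$, as $b\to\infty$ and $\varepsilon\to0$ at arbitrary relative rates,*

$$-\ln G(E)=(1+o(1))\,\Sigma(E),\qquad \Sigma(E)=\int_2^E\min\Big\{\frac{p(y)}{\varepsilon},\ b\,j(y)\Big\}\,dy.\tag{5}$$

The case $\varepsilon=0$ is included. The two branches integrate to

$$I(E)=\int_2^Ep\,dy,\qquad J(E)=\int_2^Ej\,dy=\frac12\Big[\frac{\cosh p-1}{p}+\tanh\frac p2-p\Big].\tag{6}$$

Their competition is decided by

$$\frac pj=\frac{p^{3/2}\sqrt{\sinh p}}{\cosh p-1},\tag{7}$$

which decreases strictly from $2$ to $0$. Indeed, its logarithmic derivative in $p$ is $3/(2p)-(\cosh p+2)/(2\sinh p)$, and $3\sinh p<p(\cosh p+2)$ by comparison of power series. In particular, $j$ increases from $0$ to $\infty$.

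We shall also show that, *for Gaussian entries, $\ln(1/\varepsilon)=o(b)$ and any $\eta>0$,*

$$\Pr\big[(P_E)_{00}\le e^{-(1-\eta)I(E)/\varepsilon}\big]\to1.\tag{8}$$

The proof has four steps: a sharp integral inequality, the probability of an outlying eigenvalue, an upper bound on $G$, and a matching lower bound. Textbook tools are collected in Ref. [11]. Constants $C,c$ never depend on $b$ or $\varepsilon$, and $\mathcal E(\theta)$ denotes the inverse function of $p(E)$.

&nbsp;

The first step concerns functions on the real line. Put

$$Sw(x)=\tfrac12\int_{x-1}^{x+1}w,\qquad \phi(w)=w-\ln(1+w),\qquad K[w]=\int\phi(w),\qquad Q[w]=\int wSw .$$

Direct integration shows that

$$w_p(x)=\frac{\cosh p-1}{\cosh px+1}\quad\text{solves}\quad \frac{w}{1+w}=a\,Sw,\qquad a=\frac p{\sinh p}.\tag{9}$$

One finds $\int w_p=2(\cosh p-1)/p$ and $\int\ln(1+w_p)=p$. Together with Eq. (9), these give

$$K_p\equiv K[w_p]=\frac{2(\cosh p-1)}p-p,\qquad Q_p\equiv Q[w_p]=\frac{2(\cosh p-1)}{p}\Big(\frac1a-1\Big).\tag{10}$$

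Both increase from $0$ to $\infty$. Equation (9) implies $dK_p=\frac a2\,dQ_p$, so $Q_p>2K_p$. At $p=p(E)$ we have $a=m^2$, and the bracket in Eq. (6) equals $K_p-\frac12aQ_p$. Hence $dJ=-\frac14Q_p\,da=j\,dE$, as stated there. We claim that

$$w\ge0,\quad K[w]\le K_p\quad\Longrightarrow\quad Q[w]\le Q_p.\tag{11}$$

We first find a maximizer, as in the variational theory of lattice waves [12]. Let $Q^*(K)$ be the supremum of $Q$ at cost at most $K$. Since $\phi(tw)\le t^2\phi(w)$ for $t\ge1$, the ratio $Q^*(K)/K$ is nondecreasing. At $K=K_p$ it exceeds $2$.

By Riesz's rearrangement inequality, a maximizing sequence may be taken even and nonincreasing in $|x|$. Then $\phi(w(x))\le K/(2|x|)$, and the mass on bounded intervals is bounded. By Helly's theorem a subsequence converges locally to a measure $\omega=w\,dx+c_0\delta_0$. Assign it the cost $K[w]+c_0$. This cost is lower semicontinuous, and admitting atoms does not change $Q^*$, since an atom is a limit of narrow peaks.

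The form $Q$ converges on bounded intervals, because $\omega\otimes\omega$ gives no mass to $|x-x'|=1$. Suppose that a cost $K'$ escapes to infinity. It contributes at most $2K'$ to $Q$, since $\|S\|\le1$ and $\phi(w)\sim w^2/2$ for small $w$. Thus $Q^*\le(1-K'/K)Q^*+2K'$, which forces $K'=0$. So $\omega$ is a maximizer, and its cost is exactly $K_p$.

Variations of both signs are allowed, since replacing $w>-1$ by $|w|$ lowers $K$ and raises $Q$. The multiplier rule gives $w/(1+w)=aS\omega$ for some $a>0$, and also $aS\omega(0)=1$ if $c_0>0$. Now $S\omega$ is Lipschitz near $0$, because $w$ is bounded near $\pm1$. The equality $aS\omega(0)=1$ would therefore give $1+w\ge c/|x|$, which is not integrable. Hence $c_0=0$, and $w$ is a bounded, positive, smooth solution of the equation in (9).

Moreover, $aQ^*=\int w^2/(1+w)\le2K_p<Q^*$, so $a<1$. For large $x$, monotonicity gives $w(x)\le a'w(x-1)$ with $a'<1$, so $w$ decays exponentially. Write $a=p'/\sinh p'$.

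To identify $w$, set $\gamma_k(t)=[(1+w(k+t))(1+w(k+t+1))]^{1/2}$ for $k\in\mathbb Z$. Differentiating the equation for $w$ gives

$$\dot\gamma_k=\frac a4\gamma_k(\gamma_{k+1}^2-\gamma_{k-1}^2),\qquad \gamma_k(t+1)=\gamma_{k+1}(t).\tag{12}$$

This is a traveling wave of the Kac–van Moerbeke lattice [13]. It has the Lax form $\dot{\mathcal L}=[\mathcal B,\mathcal L]$, where

$$(\mathcal Lf)_k=\gamma_kf_{k+1}+\gamma_{k-1}f_{k-1},\qquad (\mathcal Bf)_k=\frac a4(\gamma_k\gamma_{k+1}f_{k+2}-\gamma_{k-1}\gamma_{k-2}f_{k-2}).$$

Let $f^\pm(\zeta,t)$ solve $\mathcal Lf=(\zeta+\zeta^{-1})f$ with $f_k^\pm\sim\zeta^{\pm k}$ as $k\to\pm\infty$. Comparing asymptotics, and writing $\chi=\frac a4(\zeta^2-\zeta^{-2})$, we obtain

$$\dot f^\pm=(\mathcal B\mp\chi)f^\pm,\qquad f_k^\pm(t+1)=\zeta^{\mp1}f^\pm_{k+1}(t).\tag{13}$$

On the unit circle write $f^-(\zeta)=Af^+(1/\zeta)+Rf^+(\zeta)$, so that $R/A$ is the reflection coefficient. At an eigenvalue write $f^-=Rf^+$. In both cases the first relation in (13) gives $R(t+1)=e^{2\chi}R(t)$, and the second gives $R(t+1)=\zeta^2R(t)$.

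The equation $e^{2\chi}=\zeta^2$ has finitely many roots on the circle, so the reflection coefficient vanishes. Its only roots with $-1<\zeta<1$ are $\pm e^{-p'/2}$. These two eigenvalues occur together, with equal norming constants $\|f^+\|^{-2}$, because $f_k\to(-1)^kf_k$ reverses the sign of $\mathcal L$. By Eq. (13), the norming constant is proportional to $e^{-p't}$.

A Jacobi operator with $\sum_k|k||\gamma_k-1|<\infty$ is determined by its reflection coefficient, eigenvalues and norming constants [14]. The pair of eigenvalues must therefore be present, since $\gamma_k\ne1$. The same reasoning applies to $w_{p'}$, so a suitable translate $\tilde w$ of $w_{p'}$ has the same $\gamma_k(t)$ for all $t$. The ratio $(1+w)/(1+\tilde w)$ then has period $2$ and tends to $1$, so $w=\tilde w$. The constraint gives $p'=p$, and Eq. (11) follows.

&nbsp;

The second step concerns the restriction $V^{(\ell)}$ of $V$ to $\ell b$ consecutive sites. For $y>2$, $\eta>0$ and large $b$ we prove

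$$\Pr[\|V^{(\ell)}\|\ge y]\le e^{-b(J(y)-\eta)}\qquad\text{(Gaussian entries, any fixed }\ell),\tag{14}$$

$$\Pr[\lambda_{\max}(V^{(\ell)})\ge y]\ge e^{-b(J(y)+\eta)}\qquad\text{(signs, some }\ell=\ell(y,\eta)).\tag{15}$$

We adapt the tilting method of Guionnet and Husson [10].

Consider a ring of $M=r^3$ cells, each with $L$ sites, and let $N=ML$. Put $S_{II'}=1/(2r+1)$ for cells at cyclic distance at most $r$, and $S_{II'}=0$ otherwise. Let $W$ be the Gaussian or sign matrix with off-diagonal variances $S_{II'}/L$, and with the diagonal convention used above. Its effective band width is $\beta=(r+\frac12)L$. We always take $L\to\infty$ first and $r\to\infty$ last. The eigenvalue density of $W$ tends to the semicircle $\rho_{sc}$, and $\|W\|\to2$ [15].

Fix $z>2$ and $m=m(z)$. For $v\in\mathbb R^N$ with cell components $v_I$, define $w_I$ by $|v_I|^2=Lm(1+w_I)$, and set

$$K_r=\frac{\sum_I\phi(w_I)}{r+\frac12},\qquad Q_r=\frac{(w,Sw)}{r+\frac12},\qquad Z_z(\Omega)=\int_\Omega e^{-\frac12(v,(z-W)v)}\frac{dv}{(2\pi)^{N/2}} .$$

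For Gaussian entries, $\ln\langle e^{(v,Wv)/2}\rangle=\frac14(2m|v|^2-Nm^2+\beta m^2Q_r)$. Since $z-m=1/m$, it follows that

$$\langle Z_z(\Omega)\rangle=e^{-N\Gamma(z)/2}\big\langle1_\Omega\,e^{\beta m^2Q_r/4}\big\rangle_0,\qquad \Gamma(z)=\int\ln(z-x)\,d\rho_{sc}=\frac{m^2}2-\ln m.\tag{16}$$

In $\langle\cdot\rangle_0$ the components of $v$ are independent centered Gaussians of variance $m$. By Cramér's theorem, a profile $w$ then has exponential weight $e^{-\beta K_r/2}$.

Equation (11) controls these discrete functionals. Replace $w$ by $|w|$, and cut the ring at a place where at most a fraction $r/M$ of $Q_r$ is lost. Regard the result as a step function $f$ with steps of length $1/(r+1)$. Then $K[f]\le K_r$ and $Q[f]\ge(1-O(1/r))Q_r$. Therefore, locally uniformly in $p$,

$$\inf\{K_r:\ Q_r\ge Q_p-\delta\}\ge K_p-o(1)\qquad(\delta\to0,\ r\to\infty).\tag{17}$$

For the upper bound, Gaussian concentration gives $\Pr[\lambda_{\max}(W)>Y]\le e^{-c\beta(Y-3)^2}$ for $Y>3$. It therefore suffices to treat finitely many events $z-2\eta\le\lambda_{\max}\le z-\eta$, with $z\ge y+\eta$ bounded.

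On such an event, $(z-x)^{-1}$ and $\ln(z-x)$ agree on the spectrum with fixed Lipschitz functions. The normalized trace over one cell of a Lipschitz function of $W$ is $O(1/L)$-Lipschitz in the underlying standard Gaussians. Its mean is the same for all cells. Hence, apart from a probability smaller than any $e^{-CL}$, we have $\ln\det(z-W)=N\Gamma(z)+o(L)$, and the diagonal of $(z-W)^{-1}$ has average $m+o(1)$ on every cell.

Fix such a $W$, with top eigenvector $u$, and let $v$ be Gaussian with covariance $(z-W)^{-1}$. Decompose $v=v_\perp+\tau\sqrt L\,u$ into independent parts. The covariance is bounded by $1/\eta$, so the profile $w$ of $v_\perp$ tends to $0$ in probability.

For such $v_\perp$, the function $\tau\mapsto Q_r$ is $o(1)$ at $\tau=0$ and exceeds $Q_{p(z)}+1$ at some $\tau_0$. The value $\tau_0$ and the Lipschitz constant on $[0,\tau_0]$ are bounded independently of $L$ and $\eta$. Thus $v$ lies in $\Omega=\{|Q_r-Q_{p(z)}|\le\delta\}$ for an interval of $\tau$ whose length is bounded below. That interval has probability at least $e^{-C\eta L-o(L)}$, so

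$$Z_z(\Omega)\ge e^{-N\Gamma(z)/2-C\eta L-o(L)} .$$

Apply Markov's inequality with Eqs. (16) and (17). Letting $\eta\to0$, $\delta\to0$ and $r\to\infty$ gives $\Pr[\lambda_{\max}(W)\ge y]\le e^{-\beta(J(y)-o(1))}$.

To return to $V$, observe that adding an independent, symmetrically distributed matrix reduces $\Pr[\lambda_{\max}\ge y]$ by at most a factor $2$. This is seen by testing on the old top eigenvector. With $L=\lceil b/r\rceil$, such an addition turns $V^{(\ell)}$ into $1+O(1/r)$ times a principal submatrix of $W$. Since $V$ and $-V$ have the same law, Eq. (14) follows.

For the lower bound, take signs, $z=y$ and $p=p(y)$. Let $w^0$ consist of the averages of $w_p$ over $M$ adjacent intervals of length $1/(r+\frac12)$, centered at the origin. Then $K_r[tw^0]\le K[tw_p]$ by convexity, and $Q_r[w^0]\to Q_p$. The function $K[tw_p]-\frac12m^2t^2Q_p$ has derivative $t[\int w_p^2/(1+tw_p)-m^2Q_p]$. The bracket decreases and vanishes at $t=1$, so

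$$\sup_{t\ge0}\big(K_r[tw^0]-\tfrac12m^2Q_r[tw^0]\big)\le2J(y)+o(1).\tag{18}$$

Choose $t$ so that the matrix

$$\hat S_{II'}=m\sqrt{1+tw^0_I}\;S_{II'}\sqrt{1+tw^0_{I'}}$$

has top eigenvalue $1/m$. This is possible because that eigenvalue is $m$ at $t=0$ and diverges with $t$. Let $\Omega$ be defined by $|w_I-tw_I^0|\le L^{-1/4}$ for all $I$ and $|v_n|\le L^{1/10}$ for all $n$. The second condition has no exponential cost. Since $\ln\cosh x=x^2/2+O(x^4)$, it makes Eq. (16) valid for signs up to a factor $e^{o(L)}$.

Tilt the law of $W$ by $Z_y(\Omega)/\langle Z_y(\Omega)\rangle$. Given $v\in\Omega$, an entry of modulus $\sigma$ now has an independent sign with mean $\tanh(\sigma v_nv_{n'})=O(L^{-3/10})$. Couple each sign to an unbiased one so that they differ with probability of this order. The matrix Bernstein inequality and the expansion of $\tanh$ give

$$W=W^0+\frac1L\sum_{I,I'}S_{II'}v_Iv_{I'}^T+o(1)$$

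in norm, with probability tending to one. Here $W^0$ is unbiased. The added matrix has rank at most $M$ and equals $\hat S+o(1)$ in the basis $v_I/|v_I|$.

For deterministic unit vectors, $(\xi,(W^0)^k\xi')-(\xi,\xi')\int x^kd\rho_{sc}\to0$ in probability. Indeed, each entry of $(W^0)^k$ has variance $O(1/L)$. By invariance under conjugation with diagonal signs, only diagonal entries have nonzero mean, and covariances vanish unless the four indices pair up. The resolvent of $W^0$, compressed to the $M$ basis vectors, therefore tends to $m(x)$ times the identity.

The determinant criterion for finite-rank perturbations [16] now places the outliers at the roots of $\det(1-m(x)\hat S)=0$. The spectral radius of $\hat S$ is $1/m(y)$, so $\lambda_{\max}(W)$ and $\|W\|$ both tend to $y$. The eigenvalue density remains semicircular. Thus the event

$$\lambda_{\max}\ge y-\eta,\qquad \|W\|\le y+\eta,\qquad \ln\det(y+2\eta-W)\ge N\Gamma(y)$$

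has tilted probability tending to one. On this event, $Z_y(\Omega)\le e^{C\eta L}Z_{y+2\eta}(\mathbb R^N)\le e^{C\eta L-N\Gamma(y)/2}$. By Eqs. (16) and (18), its original probability is at least $e^{-\beta(J(y)+o(1))-C\eta L}$.

Averaging the top Rayleigh quotient over the $M$ ways of cutting the ring shows that some cut lowers $\lambda_{\max}$ by at most $3\|W\|/r$. Take $L=\lfloor b/(r+1)\rfloor$ and $\ell=r^2$. Then $V^{(\ell)}$ is $1+O(1/r)$ times a cut matrix, plus an independent, symmetrically distributed matrix. Continuity of $J$ gives Eq. (15).

&nbsp;

The third step is an upper bound on $G$ for Gaussian entries, of Combes–Thomas type [17]. Let $\Pi_i$ project on the segment of sites $ib\le n<(i+1)b$. Fix $\theta\ge0$ and $y>\mathcal E(\theta)$. We claim that there is a constant $C$, independent of $k$, such that for each fixed $k$, with probability tending to one,

$$\|\Pi_0V^k\Pi_i\|\le Cy^ke^{-\theta|i|/2}\qquad\text{for all }i.\tag{19}$$

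We use Theorem 2.1 of Ref. [18]. Let $A_0+\sum g_\nu A_\nu$ be a self-adjoint matrix of dimension $D$, with independent standard Gaussians $g_\nu$. Put $\sigma^2=\|\sum A_\nu^2\|$, and let $\upsilon^2$ be the norm of the covariance matrix of its entries. With probability at least $1-e^{-t^2}$, its spectrum lies within $C[(\upsilon\sigma)^{1/2}(\ln D)^{3/4}+\upsilon t]$ of the spectrum of $A_0\otimes1+\sum A_\nu\otimes(l_\nu+l_\nu^*)$. Here the $l_\nu$ are free creation operators, with $l_\nu^*l_{\nu'}=\delta_{\nu\nu'}$.

Place $V$ on a ring of $2k+3$ segments, which does not affect Eq. (19). Multiply each entry by $e^{\theta(n'-n)/2b}$, using the shortest displacement, and call the result $V_\theta=\sum g_\nu A_\nu$. Its free model is $X=X_++X_-$, with $X_+=\sum A_\nu\otimes l_\nu$ and $X_-=\sum A_\nu\otimes l_\nu^*$. Summing over the band gives

$$X_-X_+=1+s,\qquad \|X_\pm\|^2\to\frac{\sinh\theta}{\theta} .$$

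For complex $z$ with $|z|\ge y$, the smaller root of $z=\zeta^{-1}+(1+s)\zeta$ satisfies $|\zeta|\le m(y)+o(1)$. Moreover,

$$\zeta(z-X)=(1-\zeta X_-)(1-\zeta X_+).$$

Since $m(y)^2\sinh\theta/\theta<1$, the norm $\|(z-X)^{-1}\|$ is bounded independently of $k$.

Apply the quoted theorem, with $\upsilon=O(b^{-1/2})$, to the Hermitian dilation of $z-V_\theta$. At $z=0$ it bounds $\|V_\theta\|$. On a finite net of the remaining annulus it bounds $(z-V_\theta)^{-1}$, and hence does so for all $|z|\ge y$. Cauchy's formula gives $\|V_\theta^k\|\le Cy^k$. Removing the weights, for both signs of $\theta$, proves Eq. (19).

Now fix $E>2$ and a small $\eta>0$, and extend $p$ and $J$ by zero below $2$. Put $y_i=E-\varepsilon|i|$ and $x_i=\|\Pi_iP_E\|\le1$. On the range of $P_E$ we have $H-\varepsilon i\ge y_i$. For $y_i>0$, inserting $(H-\varepsilon i)^k(H-\varepsilon i)^{-k}$ therefore gives

$$x_i\le y_i^{-k}\sum_{|i'-i|\le k}\|\Pi_i(H-\varepsilon i)^k\Pi_{i'}\|\,x_{i'}.\tag{20}$$

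Consider the finitely many values $y\in\{2+\eta,2+2\eta,\dots\}$ with $y\le E$, each paired with $\theta=p(y-\eta)$. Let $C\ge1$ serve for all of them in Eq. (19), and fix $k$ such that $C(1-\eta/E)^k\le1/(8k+4)$. Let $i_0$ be the least $i\ge0$ with $y_i\le2+4\eta$, where $i_0=\infty$ if $\varepsilon=0$.

Call segment $i$ *bad* if Eq. (19), centered at $i$, fails for one of these pairs. Call it *resonant* if $|i|\ge i_0$, or if $V$ restricted to the segments within distance $k$ of $i$ has norm at least $y_i-\eta$.

Give segment $l$ the length $p(y_l-4\eta)$ if no segment within distance $k$ of it is bad, and length zero otherwise. Let $d_i$ be the total length from $0$ to $i$, with segment $0$ excluded. For small $\varepsilon$, every nonresonant $i$ and $|i'-i|\le k$ satisfy

$$y_i^{-k}\|\Pi_i(H-\varepsilon i)^k\Pi_{i'}\|\,e^{|d_i-d_{i'}|/2}\le\frac1{4k+2}.\tag{21}$$

To see this, first replace $H-\varepsilon i$ by $V$, at a cost $O(\varepsilon)$. If $i$ is bad, then $d_i=d_{i'}$, and the norm is at most $(y_i-\eta)^k$. If it is not, use Eq. (19) with the grid point in $(y_i-2\eta,y_i-\eta]$. The corresponding $\theta$ is at least the length of every segment within distance $k$.

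Equations (20) and (21) give $x_ie^{-d_i/2}\le\frac12\sup_{i'}x_{i'}e^{-d_{i'}/2}$ at each nonresonant segment. The supremum is therefore controlled by the resonant segments:

$$(P_E)_{00}\le x_0^2\le\sup\{e^{-d_i}:\ i\text{ resonant},\ |i|\le i_0\}.\tag{22}$$

Let $D_i=\sum_{l=1}^{|i|}p(y_l-4\eta)$, and let $N_i$ count the bad segments $i'$ with $|i'|\le|i|+k$. Then $d_i\ge D_i-CN_i$, and $D_i\ge c|i|$ for $|i|\le i_0$. A segment is bad with probability $o(1)$, and segments more than $2k$ apart are independent. Hölder's inequality thus gives $\langle e^{C'N_i}\rangle\le e^{o(1)(|i|+1)}$ for each fixed $C'$.

By Eq. (14), monotonicity in $y$ and continuity of $J$, segment $i$ is resonant with probability at most $e^{-bJ(y_i-4\eta)}$, uniformly in $|i|\le i_0$. A second use of Hölder's inequality, followed by summation over $i$, yields

$$G(E)\le C\max_{|i|\le i_0}e^{-(1-\eta)[D_i+bJ(y_i-4\eta)]}\le C'e^{-(1-\eta)\Sigma(E-4\eta)}.\tag{23}$$

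The last inequality uses $D_i\ge\varepsilon^{-1}\int_{y_i-4\eta}^{E-4\eta}p\,dy-p(E)$ when $\varepsilon>0$, and is immediate when $\varepsilon=0$.

If $\ln(1/\varepsilon)=o(b)$, then with probability tending to one no segment with $|i|<i_0$ is resonant and $N_{i_0}=o(1/\varepsilon)$. Equation (22) then proves Eq. (8).

&nbsp;

The fourth step uses the Laplace transform $F(T)=\int e^{TE}d\rho_L$ and the kernel $Y_T(n,n')=\langle(e^{TH})_{nn'}^2\rangle$. On a finite interval, the Dyson expansion writes each entry of $e^{TH}$ as a sum over paths of monomials in $V$, with nonnegative coefficients. All such monomials have nonnegative mean. Hence $F$ and $Y_T$ increase with the interval, and we define $Y_T$ as the limit. They also increase with the even moments, so every admitted ensemble lies between the sign ensemble and the Gaussian one.

On a path of $k$ steps from $0$ we have $U\le\varepsilon k$. Gaussian concentration for the $O(k)$ blocks of size $b$ that it can reach gives $\langle(V^k)_{00}\rangle\le(k+1)C^k(1+\sqrt{k/b})^k$. Summing the series gives, uniformly in the interval,

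$$\ln F(T)\le C(1+\tilde T+\tilde T^2/b),\qquad \tilde T=Te^{\varepsilon T}.\tag{24}$$

This also provides the uniform integrability needed to identify the limit of $F$.

Any two monomials in $V$ are positively correlated, which is an elementary case of Griffiths' inequality [19]. Expand the square of $e^{TH}e^{T'H}$ and keep the terms whose two intermediate sites coincide. This gives $Y_{T+T'}\ge Y_TY_{T'}$, entry by entry. Translation covariance gives $\sum_{n'}Y_{T/2}(n,n')=e^{TU_n}F(T)$, and therefore

$$F(T+2\tau)\ge F(T)\sum_nY_\tau(0,n)\,e^{\theta n/b},\qquad\theta=\varepsilon T.\tag{25}$$

At fixed $\tau$ we may keep only paths of bounded length, on which $U\to0$. Keep the pairs of paths whose union is a tree with every edge used twice. The two paths then share a trunk of $k$ edges from $0$ to $n$, and each has its own side branches.

Let $\mathcal A$ be the adjacency matrix of $\{0,1,2,\dots\}$. A path of $h$ steps with such a trunk has $(\mathcal A^h)_{k0}$ possible shapes, as in the Chebyshev expansion of Ref. [20]. Summing over sites gives a factor tending to $1$ for each side edge, and to $\varrho^2=\sinh\theta/\theta$ for each trunk edge. Thus, uniformly for bounded $\theta$,

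$$\liminf\sum_nY_\tau(0,n)e^{\theta n/b}\ge\sum_k\varrho^{2k}a_k^2,\qquad a_k=(e^{\tau\mathcal A})_{k0}.\tag{26}$$

For $1<\varrho'<\varrho$, the sequence $\psi_k=(\varrho'^{\,k+1}-\varrho'^{\,-k-1})/(\varrho'-1/\varrho')$ satisfies $\sum a_k\psi_k=e^{\tau(\varrho'+1/\varrho')}$. By Cauchy–Schwarz, the right side of Eq. (26) grows in $\tau$ at rate at least $2(\varrho+1/\varrho)=2\mathcal E(\theta)$. For $\varrho=1$ this follows from $\sum a_k^2=\int e^{2\tau x}d\rho_{sc}$. Monotonicity in $\theta$ makes the estimate locally uniform.

Given $\eta>0$ and a bound on $\varepsilon T$, we can therefore fix $\tau$ so that, for large $b$ and small $\varepsilon$,

$$\ln F(T+2\tau)\ge\ln F(T)+2\tau\,[\mathcal E(\varepsilon T)-\eta].\tag{27}$$

A second lower bound comes from restricting the paths to $[0,\ell b)$, where $0\le U\le\varepsilon\ell$, and taking the trace:

$$F(T)\ge(\ell b)^{-1}e^{-T\varepsilon\ell}\,e^{Ty}\Pr[\lambda_{\max}(V^{(\ell)})\ge y].\tag{28}$$

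It remains to combine these estimates. Put $\Lambda=\min(b,1/\varepsilon)$, and pass to a subsequence on which $\Lambda\varepsilon\to\kappa_1$ and $\Lambda/b\to\kappa_2$. Then $\Sigma/\Lambda\to\Phi$, where $\Phi'=\min(p/\kappa_1,\,j/\kappa_2)$ increases strictly from $0$ to $\infty$. The Legendre transform of $\Phi$ on $[2,\infty)$ is

$$\Phi^*(t)=\int_0^t\max\{\mathcal E(\kappa_1t'),\ j^{-1}(\kappa_2t')\}\,dt' .$$

By Eq. (7), the second entry is the larger for $t'<t_*$ and the first for $t'>t_*$. Here $t_*\in[0,\infty]$, and $t_*=0$ if $\kappa_2=0$.

For signs, use Eqs. (15) and (28) at $T=\Lambda\min(t,t_*)$, optimizing over $y$. If $t_*=0$, use $F(0)=1$ instead. Then iterate Eq. (27) up to $T=t\Lambda$; the last incomplete step is harmless because $F$ is nondecreasing. The result is $\liminf\Lambda^{-1}\ln F(t\Lambda)\ge\Phi^*(t)$.

For Gaussian entries, Eqs. (23) and (24) give the reverse inequality for the upper limit, by the upper half of Varadhan's lemma. Hence every admitted ensemble satisfies

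$$\Lambda^{-1}\ln F(t\Lambda)\to\Phi^*(t),\qquad t\ge0 .$$

The limit is differentiable for $t>0$, and its derivative increases through $(2,\infty)$. The Gärtner–Ellis argument therefore gives $\Lambda^{-1}\ln G(E)\to-\Phi(E)$. Every subsequence has a further subsequence of this kind, so Eq. (5) is proved.

&nbsp;

We can now read off the phase diagram. Let $b\varepsilon\simeq b/\sqrt{2q}$ tend to $\mu$. If $\mu\ge2$, Eq. (7) shows that the first branch wins at all energies, and $-\ln G\sim I(E)/\varepsilon$. This includes the mean-field order of limits. For large $E$,

$$I(E)=E\,[\,2\ln E+\ln(4\ln E)-2+o(1)\,],$$

which reproduces the exponent in Eq. (10) of Ref. [1]. Equation (5) extends that formula down to the edge of the shell and gives its range of validity.

If $0<\mu<2$, there is a unique $E_*$ at which $p/j=\mu$, and

$$-\ln G(E)\sim\begin{cases}bJ(E),&2<E\le E_*,\\[2pt] bJ(E_*)+[I(E)-I(E_*)]/\varepsilon,&E\ge E_*.\end{cases}\tag{29}$$

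This is strictly smaller than $I(E)/\varepsilon$ at every $E>2$. For Gaussian entries, Eq. (8) then shows that the average is exponentially larger than the value in a typical sample, so rare samples carry it. The optimal fluctuation in the proof is an outlying level supported on a few band widths. The boundary $\mu=2$ between the two phases is

$$q=b^2/8 .\tag{30}$$

At $\mu=0$ one has $-\ln G\sim bJ(E)$ for all $E>2$. In particular, Eq. (6) is the exact Lifshitz tail of the zero-field band ensemble. Near the edge it behaves as $J\simeq\frac{4\sqrt3}{5}(E-2)^{5/4}$. This coefficient is half of the one conjectured in Ref. [9] for the edge of complex Hermitian band matrices, as the change of symmetry class would suggest.

For $d\ge2$ degrees of freedom, the semiclassical estimates of Ref. [1] are $b\propto\hbar^{1-d}$ and $q\propto\hbar^{-2}$. They give $\varepsilon\propto\hbar$ and $b\varepsilon\propto\hbar^{2-d}$. For $d\ge3$ the tails of the ensemble are therefore always in the mean-field phase as $\hbar\to0$, although $q$ diverges. For $d=2$ the parameter $\mu$ is a classical quantity, and Eq. (30) decides between the phases.

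To conclude, the average eigenvector of the Wigner ensemble obeys the single law (5) outside the energy shell, for Gaussian entries as well as for random signs. The ergodicity parameter, associated in Ref. [5] with a crossover inside the shell, drives a sharp transition in the tails. Our average is taken about the center of the shell, whereas Ref. [1] centers on the largest component. We have not addressed the profile inside the shell, and for individual samples we have proved only the upper bound (8). Whether the transition survives the correlations present in a deterministic Hamiltonian remains open.
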